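\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Q}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newenvironment{pf}{\noindent\textit{Proof:} }{\hfill $\Box$ \medskip}

\begin{document}

\title{\textbf{Brave new open immersions\\ and the failure of chromatic purity\\ for Galois groups of ring spectra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

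\begin{abstract}
In the geometry of ring spectra proposed by To\"en and Vezzosi, a chromatic localization $A\to L_hA$ is an open immersion. Mathew's purity conjecture predicts that, for an $L_n$-local commutative ring spectrum $A$, the open part $L_1A$ has the same Galois group as $A$. We show that this is false at every prime and every height $n\geq 2$, and that replacing $L_1$ by any $L_h$ with $h<n$ does not repair it. Two counterexamples are given: the Lubin--Tate cochains on $B(\ZZ/p)^2$, and an $L_n$-local ring $A$ for which each map $\pi_1(L_hA)\to\pi_1(A)$, $h<n$, is neither injective nor surjective. The second is built from a connected $K(n)$-local ring whose $L_{n-1}$-localization has a non-zero rational direct factor.
\end{abstract}

\medskip

\textsf{MSC-class:} 55P43; 55P60; 55N22; 14F35; 14A20.

\tableofcontents

\section{Introduction}

Brave new algebraic geometry, in the form given to it by To\"en and Vezzosi \cite{tv}, takes commutative ring spectra as the affine objects of a geometry. Two of its constructions matter here. The first is the notion of open immersion, which includes every smashing localization, as well as the complement $A_M$ of the support of a perfect module $M$. The second is the use of free commutative algebras as affine spaces, out of which further affine objects are cut by homotopy limits. From this point of view the chromatic localizations $L_0A, L_1A,\dots$ form an increasing family of open subobjects of $A$. The complement of $L_hA$ is defined by the $h+1$ equations $p=v_1=\dots=v_h=0$, and one expects it to behave like a locus of codimension $h+1$.

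This geometry has finite coverings, namely the Galois extensions of Rognes \cite{ro}, and Mathew \cite{ma} has organized them into a profinite Galois group $\pi_1(A)$. For a regular scheme, the Zariski--Nagata theorem says that removing a locus of codimension two does not change the fundamental group. Mathew used it to prove that $A$ and $L_1A$ have the same Galois group for a class of ring spectra which come from regular stacks flat over the moduli of formal groups. He then proposed, in \cite[\S 10.4]{ma}, that no regularity is needed. This \emph{purity conjecture} asserts that \emph{for every $L_n$-local commutative ring spectrum $A$, the map $A\to L_1A$ induces an isomorphism of Galois groups}.

Later results have made commutative ring spectra look quite regular. By a theorem of Hahn \cite{ha}, one which is non-zero at height $n$ is non-zero at all lower heights. By the chromatic Nullstellensatz of Burklund, Schlank and Yuan \cite{bsy}, every point of height $n$ is the center of a Lubin--Tate germ, and such a germ is regular. The recent work on chromatic Galois groups that we know of (see \cite{cgt} and its references) deals with the $K(n)$-local and $T(n)$-local categories, and we are not aware of earlier progress on the conjecture itself.

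Our aim is to disprove the conjecture, together with its natural weakenings. The first counterexample is explicit. Let $E$ be the Lubin--Tate theory of height $n\geq 2$ over $\overline{\mathbb{F}}_p$, and let $A$ be the ring of $E$-cochains on $B(\ZZ/p)^2$. Then $\pi_1(A)$ is trivial, while every finite group with $p$ generators is a quotient of $\pi_1(L_1A)$ (Theorem \ref{t1}).

In this example $\pi_0A$ is a complete intersection, and complete intersections do satisfy purity in codimension three \cite[X.3.4]{sga2}. It is therefore tempting to repair the conjecture by writing $L_2$ in place of $L_1$. The main theorem of the paper (Theorem \ref{t2}) excludes every repair of this kind. For all $p$ and all $n\geq 2$, it provides an $L_n$-local $A$ such that $A$ and all the $L_hA$ are connected, and such that $\pi_1(L_hA)\to\pi_1(A)$ is \emph{neither injective nor surjective, for each $h<n$}.

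The source of this behavior is a connected $K(n)$-local ring $Z$ which becomes disconnected once its locus of height $n$ is removed (Theorem \ref{t0}). One piece of $Z$ has only points of heights $0$ and $n$, and it touches the rest only at height $n$. We obtain $Z$ from the cochains on $B(\ZZ/p)^n$, as the zero locus of a map to a brave new affine space. In general such a zero locus is much smaller than the naive one, because killing a function kills all its power operations as well. We get around this with functions divisible by the Euler class of the reduced regular representation, whose power operations are as trivial as they can be (\S\ref{pow}). We then check that a chosen point of height $0$ survives $K(n)$-localization (\S\ref{zero}).

Several tools are borrowed. The description of $E^0(BG)$ by characters and level structures is due to Hopkins--Kuhn--Ravenel \cite{hkr}, Strickland \cite{st1} and Greenlees--Strickland \cite{gs}. The conversion of ranks into supports in \S\ref{one} uses the idempotents of J.~Smith, familiar from the proof of the periodicity theorem \cite{hs,ra}. The patching lemma of \S\ref{patch} is a form of the Beauville--Laszlo theorem (compare \cite[\S 7.4]{sag}). We make no claim that $Z$ is noetherian, and a version of purity for $L_2$ under finiteness hypotheses remains possible (Question \ref{q1}).

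\bigskip

\textbf{Notations.} We write \emph{commutative $S$-algebra} for $E_\infty$-ring spectrum, and $\Mod(A)$ for the $\infty$-category of $A$-modules. All smash products, limits and colimits are derived. A smash product is never implicitly localized.

A prime $p$ and an integer $n\geq 2$ are fixed. We put $W=W(\overline{\mathbb{F}}_p)$, and we let $E$ be the Lubin--Tate theory of height $n$ over $\overline{\mathbb{F}}_p$, with formal group $\GG$. Thus
$$E_0=\pi_0E=W[[u_1,\dots,u_{n-1}]],\qquad u_0:=p,\qquad \mm=(u_0,\dots,u_{n-1}),$$
and the locus of height $>h$ is $V(u_0,\dots,u_h)$. The $E$-module $E/\mm$ is the smash product over $E$ of the cofibers $E/u_i$, $0\leq i<n$. We fix an associative $E$-algebra structure on it \cite{an}. For a finite group $G$, we denote by $E^{BG}$ the commutative $E$-algebra of cochains on $BG$.

\section{Brave new coverings}

This section collects what we need about coverings. We first recall the definitions and explain how to patch coverings. We then bound the Galois group of a $K(n)$-local algebra which has only one point.

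\subsection{Galois groups and open immersions}\label{gal}

\begin{df}
Let $\Gamma$ be a finite group. A \emph{$\Gamma$-covering} of a commutative $S$-algebra $A$ is a commutative $A$-algebra $B$ with an action of $\Gamma$ such that the maps $A\to B^{h\Gamma}$ and $B\wedge_AB\to\prod_\Gamma B$ are equivalences, and such that $B\wedge_A-$ is conservative. It is \emph{split} if it is equivalent to $\prod_\Gamma A$.
\end{df}

These are the faithful Galois extensions of \cite{ro}. We use the following facts from \cite[\S\S 6--7]{ro} and \cite[\S 6]{ma}.

\begin{itemize}
\item A $\Gamma$-covering $B$ is a perfect $A$-module. Coverings are stable under base change, and $B^{h\Gamma'}\to B$ is a $\Gamma'$-covering for each subgroup $\Gamma'$.
\item There is a profinite groupoid $\Pi(A)$, contravariant in $A$, such that $\Gamma$-coverings correspond to maps $\Pi(A)\to B\Gamma$. We call $A$ \emph{connected} if $\pi_0A$ has exactly two idempotents. In that case $\Pi(A)$ is the classifying groupoid of a profinite group $\pi_1(A)$, the \emph{Galois group}, and a covering is connected if and only if its monodromy $\pi_1(A)\to\Gamma$ is surjective.
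\item \'Etale $\Gamma$-torsors over $\pi_0A$ lift uniquely to $\Gamma$-coverings of $A$. Every covering of $E$ arises in this way, and is therefore split (see also \cite{br}).
\end{itemize}

From now on $\pi_1(A)$ means the Galois group; homotopy groups in odd degrees are written $\pi_{\mathrm{odd}}$. The set $\Idem(A)$ of idempotents of $\pi_0A$ is equivalent to the space of maps $S\times S\to A$ of commutative $S$-algebras. Hence
\begin{equation}\label{idem}
\Idem(\lim\nolimits_iA_i)=\lim\nolimits_i\Idem(A_i).
\end{equation}

Following \cite[\S 2.1]{tv}, a map $A\to A'$ is a \emph{formal Zariski open immersion} if $\Mod(A')\to\Mod(A)$ is fully faithful, that is, if $A'\wedge_AA'\simeq A'$. We will meet three examples.
\begin{itemize}
\item The localization $A\to A[1/a]$, for $a\in\pi_0A$.
\item The map $A\to A_M$, for a perfect module $M$. The $A_M$-modules are the $A$-modules $N$ with $M\wedge_AN\simeq 0$, and the fiber of $A\to A_M$ lies in the localizing subcategory generated by $M$.
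\item The map $A\to L_hA$, by the smash product theorem \cite[\S 7.5]{ra}.
\end{itemize}
On $E$-modules, $L_{K(n)}$ is completion at $\mm$. For a commutative $E$-algebra $A$ and $h<n$ one has (see \cite{gm})
\begin{equation}\label{cech}
L_hA\simeq\lim_{\emptyset\neq I\subseteq\{0,\dots,h\}}A[1/u_I],\qquad u_I=\prod_{i\in I}u_i .
\end{equation}

\subsection{Some patching theory}\label{patch}

\begin{lem}\label{lpatch}
Let $A\to A_2$ be a formal Zariski open immersion, let $A_1$ be a commutative $A$-algebra, and put $A_{12}=A_1\wedge_AA_2$. Assume that $A\simeq A_1\times_{A_{12}}A_2$. Let $B_1$ and $B_2$ be $\Gamma$-coverings of $A_1$ and $A_2$, both identified after base change with a $\Gamma$-covering $B_{12}$ of $A_{12}$. Then $B=B_1\times_{B_{12}}B_2$ is a $\Gamma$-covering of $A$, and $B\wedge_AA_i\simeq B_i$ for $i=1,2$.
\end{lem}

\begin{pf}
Let $J$ be the fiber of $A\to A_2$. Then $J\wedge_AA_2\simeq 0$, and the hypothesis says that $J\to J\wedge_AA_1$ is an equivalence. Since $B_{12}\simeq B_1\wedge_AA_2$, we get
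$$B\wedge_AA_2\simeq B_2,\qquad B\wedge_AJ\simeq B_1\wedge_AJ.$$
So $B\wedge_AA_1\to B_1$ becomes an equivalence after smashing with $A_2$, and also after smashing with $J$. It is therefore an equivalence.

The base changes to $A_1$ and $A_2$ are jointly conservative. It follows that $B\wedge_AB\simeq\prod_\Gamma B$ and that $B\wedge_A-$ is conservative. Finally $B^{h\Gamma}\simeq A_1\times_{A_{12}}A_2\simeq A$.
\end{pf}

\subsection{Algebras with only one point}\label{one}

Let $A$ be a $K(n)$-local commutative $E$-algebra. A \emph{geometric point} of $A$ is a map of commutative $S$-algebras $A\to E'$, where $E'$ is a Lubin--Tate theory of height $n$ over an algebraically closed field. We need two results from \cite[\S 1.1]{bsy}.

\begin{itemize}
\item[(N1)] If $A\neq 0$, then $A$ has a geometric point.
\item[(N2)] Let $A\to A'$ be a map of $K(n)$-local algebras through which every geometric point of $A$ factors. A map of compact $K(n)$-local $A$-modules which is smash nilpotent over $A'$ is smash nilpotent over $A$.
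\end{itemize}
We apply (N2) only to identity maps. A dualizable object with a zero smash power is zero, so (N2) says that base change to $A'$ is conservative on compact $K(n)$-local modules. Examples of such modules are the $X\wedge_EE/\mm$, with $X$ a perfect $A$-module.

\begin{df}
We say that $A$ \emph{has only one point} if there is a map of commutative $E$-algebras $A\to E$ through which every geometric point of $A$ factors up to homotopy.
\end{df}

\begin{lem}\label{lone}
If $G$ is a finite abelian $p$-group, then $E^{BG}$ has only one point, given by restriction to the base point of $BG$.
\end{lem}

\begin{pf}
The $E$-module $E^{BG}$ is finite free, and $E^{BG}\wedge_EE'\simeq E'^{BG}$. The $E'$-cochain functor is fully faithful on $n$-truncated $p$-finite spaces \cite[Cor. 5.4.10]{hl}. So the space of $E$-algebra maps $E^{BG}\to E'$ is $BG$, which is connected.
\end{pf}

For a perfect $E$-module $M$, put $\omega(M)=\pi_*(E/\mm\wedge_EM)$. We regard it as a finite dimensional $\ZZ/2$-graded vector space over $\overline{\mathbb{F}}_p$. The functor $\omega$ is homological, conservative and monoidal. If $x:B\to E$ is a map of commutative $E$-algebras and $X$ is a perfect $B$-module, we write $X_x=X\wedge_BE$, and we let $\rk_xX$ be the total dimension of $\omega(X_x)$.

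\begin{lem}\label{lsmith}
Let $X$ be a perfect $B$-module and let $d\geq 1$. There is a perfect $B$-module $X^{(d)}$ such that, for every $x:B\to E$, one has $X^{(d)}_x\neq 0$ if and only if $\rk_xX\geq d$.
\end{lem}

\begin{pf}
We use J.~Smith's idempotents (compare \cite[App. C]{ra}). Let $\lambda$ be the partition with parts $\lambda_i=(p-1)(pd+1-i)$, $1\leq i\leq pd$, and let $N=|\lambda|$. A box with arm length $(p-1)j+s$, where $0\leq s\leq p-2$, has leg length $j$. Its hook length $pj+s+1$ is prime to $p$. So the Young idempotent $\varepsilon$ of $\lambda$ lies in $\ZZ_{(p)}[\Sigma_N]$. Put $X'=(X\vee\Sigma X)^{\vee(p-1)}$, and let $X^{(d)}$ be the summand of $X'^{\wedge N}$ cut out by $\varepsilon$.

Put $M=X'_x$. If $r=\rk_xX$, then $\omega(M)$ has dimension $(a|a)$ with $a=(p-1)r$. The functor $\omega$ need not be symmetric, so we filter. As $\pi_*E$ is a regular graded local ring, $M$ has a finite filtration $(M_i)$ whose quotients are suspensions of $E$. Filter $\omega(M)$ by the images of the $\omega(M_i)$.

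For $v\in\omega(M_i)$ and $w\in\omega(M_j)$, the image of $v\otimes w$ under the symmetry differs from $\pm w\otimes v$ by an element which dies in $\omega(M_j/M_{j-1})\otimes\omega(M_i/M_{i-1})$. Such an element has lower filtration. Hence $\Sigma_N$ preserves the tensor filtration of $\omega(M)^{\otimes N}$, and it acts on the associated graded by the usual sign rule.

The rank of $\varepsilon$ can be computed on this associated graded. It then equals the rank of $\varepsilon$ on the $N$-th tensor power of a free $\ZZ_{(p)}$-module of rank $(a|a)$, which can be computed over $\QQ$. By the hook theorem \cite{bere}, it is non-zero exactly when $\lambda_{a+1}\leq a$. This inequality is equivalent to $r\geq d$.
\end{pf}

\begin{prop}\label{pprop}
If $A$ has only one point, then $A$ is connected and $\pi_1(A)$ is a pro-$p$ group.
\end{prop}

\begin{pf}
By (N1) every non-zero direct factor of $A$ has a geometric point, so $A$ is connected. Let $B$ be a connected $\Gamma$-covering of $A$. It is $K(n)$-local, being perfect over $A$. We must show that $\Gamma$ is a $p$-group.

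The covering $B\wedge_AE$ of $E$ is split. Its projections form a set $\mathcal{P}$ of maps $B\to E$, on which $\Gamma$ acts simply transitively. Every geometric point of $B$ factors through an element of $\mathcal{P}$. For a perfect $B$-module $X$, put $\supp X=\{x\in\mathcal{P}\;|\;X_x\neq 0\}$. Smash products correspond to intersections of supports.

\emph{Step 1: every perfect $B$-module has constant rank on $\mathcal{P}$.} By Lemma \ref{lsmith}, it is enough to show that every support is empty or equal to $\mathcal{P}$. Suppose not, and choose $X$ whose support is non-empty and minimal. Replacing $X$ by $X\wedge_EE/\mm$, we may assume that it is compact as a $K(n)$-local module. By minimality, each $\Gamma$-translate of $\supp X$ is equal to it or disjoint from it. Let $X'$ be the sum of those translates of $X$ whose support is disjoint from $\supp X$. Then $\supp X$ and $\supp X'$ partition $\mathcal{P}$ into two non-empty sets.

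By (N2) we have $X\wedge_BX'\simeq 0$. So the smash product of the fibers of $B\to B_X$ and $B\to B_{X'}$ vanishes, which means that
$$B\simeq B_X\times_{B_X\wedge_BB_{X'}}B_{X'}.$$
The $K(n)$-localization of $B_X\wedge_BB_{X'}$ has no geometric point, so it is zero by (N1). Thus $B\simeq L_{K(n)}B_X\times L_{K(n)}B_{X'}$. Both factors map to $E$, so they are non-zero. This contradicts the connectedness of $B$.

\emph{Step 2: $\Gamma$ has no element $\gamma$ of prime order $\ell\neq p$.} Suppose that $\gamma$ is one. Put $B'=B^{h\langle\gamma\rangle}$, and choose a primitive $\ell$-th root of unity $\zeta\in W$. Let $L$ be the summand of the $B'$-module $B$ on which $\gamma$ acts by $\zeta$. Since $B\wedge_{B'}B\simeq\prod_{\langle\gamma\rangle}B$, the inclusion of $L$ induces an equivalence $\phi:L\wedge_{B'}B\simeq B$. Fix $x\in\mathcal{P}$. The maps $x$ and $x\gamma$ have the same restriction $x'$ to $B'$. The two trivializations of $L_{x'}$ which they induce through $\phi$ differ by the factor $\zeta$.

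The perfect $B'$-module $L$ is a retract of a finite cell module. Let $0=C_0\to C_1\to\dots\to C_s=C$ be a filtration of that module with one cell at each stage. Let $i$ be the largest index for which the composite $c:L\to Y:=C/C_{i-1}$ is non-zero on $\omega((-)_{x'})$. By exactness, the image of $c$ in $\omega(Y_{x'})$ is the line spanned by the bottom cell $g:C_i/C_{i-1}\to Y$. This cell is even, because $L_{x'}\simeq E$. By periodicity we may regard $g$ as a map $B'\to Y$.

After base change to $B$, and using $\phi$, both $c$ and $g$ are maps $B\to Y\wedge_{B'}B$. There is a unit $\mu\in W$ such that $\omega(c)=\mu\,\omega(g)\neq 0$ at $x$. At $x\gamma$ we then have $\omega(c)=\zeta^{\pm1}\mu\,\omega(g)$. So the cofiber of $c-\mu g$ has rank $\rk_{x'}Y+1$ at $x$ and rank $\rk_{x'}Y-1$ at $x\gamma$. This contradicts Step 1.
\end{pf}

\section{Zero loci in $K(n)$-local geometry}

Throughout this section we put
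$$G=(\ZZ/p)^n,\qquad T=E^{BG},\qquad R=\pi_0T,\qquad \bar R=R/(u_1,\dots,u_{n-1}).$$
The ring $R$ is finite free over $E_0$, and $R[1/p]$ is \'etale over $E_0[1/p]$. We are going to shrink one irreducible component of $\Spec R$ to its part lying over the curve $\Spec W=V(u_1,\dots,u_{n-1})$. This curve has one point of height $0$ and one of height $n$.

\subsection{Functions with trivial power operations}\label{pow}

We recall the character theory of \cite{hkr}. There is a faithfully flat $E_0[1/p]$-algebra $\mathcal{C}$, a union of finite \'etale ones, with the following property. For a finite group $H$, the ring $\mathcal{C}\otimes_{E_0}E^0(BH)$ is naturally the ring of $\mathcal{C}$-valued functions on conjugacy classes of continuous homomorphisms $\alpha:\ZZ_p^n\to H$.

By periodicity we place Euler classes in degree $0$. The Euler class of a complex representation $V$ of $H$ takes the value $0$ at $\alpha$ if $\alpha^*V$ has a non-zero fixed vector, and an invertible value otherwise. Indeed $\alpha^*V$ is a sum of characters, and the Euler class of a non-trivial character is a unit of $\mathcal{C}$.

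The $E_0$-module $E^0(B\Sigma_k)$ is finite free \cite{st2}. The total power operation is a multiplicative map
$$\Pow_k:R\longrightarrow E^0(BG\times B\Sigma_k)=R\otimes_{E_0}E^0(B\Sigma_k),$$
and the restriction of $\Pow_k(a)$ to $BG$ is $a^k$.

\begin{lem}\label{lf}
There are an element $f\in R$, an integer $N\geq 1$, a finite extension $F$ of $W[1/p]$ and a $W$-algebra map $y:\bar R\to F$ with the following properties.
\begin{enumerate}
\item[\emph{(1)}] One has $f^2=p^Nf$ and $y(f)=p^N$, and the augmentation $R\to E_0$ sends $f$ to $0$.
\item[\emph{(2)}] For $1\leq i<n$ and $k\geq 1$, the image of $\Pow_k(u_if)$ in $\bar R\otimes_{E_0}E^0(B\Sigma_k)$ is zero.
\end{enumerate}
\end{lem}

\begin{pf}
Let $V$ be the sum of the non-trivial characters of $G$, and let $\Delta\in R$ be its Euler class. The value of $\Delta$ at $\alpha$ is a unit if $\alpha$ is surjective, and is $0$ otherwise. By faithfully flat descent, the ideal $\Delta R[1/p]$ is generated by an idempotent $e$, the characteristic function of the surjective $\alpha$. Choose $N$ such that $f:=p^Ne$ lies in $\Delta R$. The algebra $eR[1/p]$ is finite \'etale of positive rank over $E_0[1/p]$. So $e\bar R[1/p]$ is a non-empty product of finite extensions of $W[1/p]$, and we let $y$ be one of the projections. This proves (1).

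The class $\Delta$ is the restriction of a Thom class of $V$ to the zero section. The $k$-th extended power of a Thom class restricts to a generator on each fiber. It is therefore a Thom class of $V\otimes\mathbb{C}^k$, where $\mathbb{C}^k$ is the permutation representation of $\Sigma_k$. Thus $\Pow_k(\Delta)$ is a unit multiple of the Euler class of $V\otimes\mathbb{C}^k$.

Consider a homomorphism $(\alpha,\beta):\ZZ_p^n\to G\times\Sigma_k$ with $\beta$ non-trivial. We claim that $V\otimes\mathbb{C}^k$ has a non-zero vector fixed by $\ZZ_p^n$. If $\alpha$ is not surjective, both factors have one. If $\alpha$ is surjective, it identifies $G$ with $\ZZ_p^n/p$, so $\alpha^*V$ contains every character of $\ZZ_p^n$ of order $p$. Since $\beta$ has a non-trivial orbit, $\beta^*\mathbb{C}^k$ contains some character of order $p$. This proves the claim.

As $u_if$ is a multiple of $\Delta$, it follows that $\Pow_k(u_if)$ vanishes at $(\alpha,\beta)$ whenever $\beta$ is non-trivial. When $\beta$ is trivial, its value is $u_i^kf(\alpha)^k$. So $\Pow_k(u_if)$ vanishes after base change to $\mathcal{C}/(u_1,\dots,u_{n-1})$. This ring is faithfully flat over $W[1/p]$, and $\bar R\otimes_{E_0}E^0(B\Sigma_k)$ is a free $W$-module, so (2) follows.
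\end{pf}

\subsection{The zero locus and its points}\label{zero}

Let $P_1=\bigvee_{k\geq 0}L_{K(n)}(E\wedge B\Sigma_{k+})$. It is a commutative $E$-algebra, graded by the weight $k$, whose $K(n)$-localization is the free $K(n)$-local commutative $E$-algebra on a class of degree $0$. By \cite{st2} (see also \cite{re}), each summand is a finite free $E$-module, and $\pi_*P_1$ is a polynomial algebra over $\pi_*E$ on countably many generators of degree $0$ and positive weight. An element $a\in R$ defines a map $P_1\to T$. In weight $k$, its effect on $\pi_0$ is the pairing with $\Pow_k(a)$.

Let $P$ be the smash product over $E$ of $n-1$ copies of $P_1$. It plays the role of affine space of dimension $n-1$, and its augmentation $P\to E$ is the origin. Write $\pi_*P=\pi_*E[\theta_1,\theta_2,\dots]$, with the $\theta_j$ in the augmentation ideal. The elements $u_1f,\dots,u_{n-1}f$ define a map $P\to T$. Lemma \ref{lf}(2) says that
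\begin{equation}\label{theta}
\text{every $\theta_j$ has image $0$ in $\bar R$.}
\end{equation}

\begin{df}\label{dz}
We put $X=T\wedge_PE$ and $Z=L_{K(n)}X$.
\end{df}

Thus a map of $T$-algebras from $Z$ to a $K(n)$-local commutative $T$-algebra is the same as a nullhomotopy there of each of the elements $u_if$.

\begin{lem}\label{lz}
The algebra $Z$ has only one point.
\end{lem}

\begin{pf}
The augmentation $T\to E$ kills $f$, so it extends to a map $Z\to E$. By Lemma \ref{lone}, the restriction to $T$ of a geometric point $Z\to E'$ factors through the augmentation. Its extension to $Z$ is unique up to homotopy, because $\pi_{\mathrm{odd}}E'=0$.
\end{pf}

The next statement is the heart of the construction. It is not formal, since $K(n)$-localization is a completion and may destroy points of height $0$.

\begin{prop}\label{ppoint}
The homomorphism $R\to\bar R\stackrel{y}{\to}F$ extends to a ring homomorphism $\pi_0Z\to F$.
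\end{prop}

\begin{pf}
Over $\QQ$, free commutative algebras on classes of degree $0$ are polynomial. So for a rational commutative algebra $C$ and elements $c_j\in\pi_0C$ we can form the commutative algebra $C/\!/(c_j):=C\wedge_{\QQ[z_1,z_2,\dots]}\QQ$, with $z_j\mapsto c_j$. Its underlying module is the smash product of the cofibers $C/c_j$.

Let $O$ be the smash product over $E$ of the $E/u_i$, $1\leq i<n$. Then $O[1/p]=E[1/p]/\!/(u_1,\dots,u_{n-1})$ is a commutative $E$-algebra. Put
$$\bar T=T\wedge_EO,\qquad M=X\wedge_EO=\bar T\wedge_PE,\qquad \Lambda=\pi_0M.$$
The module $\bar T$ is even, with $\pi_0\bar T=\bar R$. Both $\bar T[1/p]$ and $M[1/p]$ are commutative algebras.

\emph{Step 1: the homotopy groups of $M$ are free $W$-modules.} As a $P$-module, $E$ is the colimit of the Koszul modules $P/(\theta_1,\dots,\theta_j)$. So $M$ is the colimit of a sequence in which $M_0=\bar T$ and $M_{j+1}$ is the cofiber of $\theta_{j+1}$ on $M_j$.

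Assume that the homotopy groups of $M_j$ are finite free over $W$. They then embed in those of $M_j[1/p]$. The latter is a $\bar T[1/p]$-module, so $\theta_{j+1}$ acts on its homotopy groups by zero, by (\ref{theta}). We obtain exact sequences
$$0\longrightarrow\pi_qM_j\longrightarrow\pi_qM_{j+1}\longrightarrow\pi_{q-1}M_j\longrightarrow 0.$$
By induction all these groups are finite free, and all these sequences split. This proves the claim.

\emph{Step 2: $y$ extends to a ring homomorphism $\rho:\Lambda[1/p]\to F$.} We have $E[1/p]\simeq P[1/p]/\!/(\theta_j)$ as commutative $P$-algebras, and hence $M[1/p]\simeq\bar T[1/p]/\!/(\theta_j)$. By (\ref{theta}), its homotopy ring is an exterior algebra over $\pi_*\bar T[1/p]$ on classes of degree $1$. Therefore $\Lambda[1/p]$ is the direct sum of $\bar R[1/p]$ and an ideal of nilpotent elements. We let $\rho$ be $y$ on the first summand and $0$ on the second. Note also that every element of $\Lambda[1/p]$ is algebraic over $W[1/p]$.

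\emph{Step 3: $\rho$ is bounded on $\Lambda$.} The $E$-module $O\wedge_EO$ is compact. So there are a power $c$ of $p$ and a map $\nu:O\wedge_EO\to O$ which, after inverting $p$, is $c$ times the product of $O[1/p]$. Smashing $\nu$ with the product of $X$ shows that
$$c\cdot\Lambda\cdot\Lambda\subseteq\Lambda\qquad\text{in }\Lambda[1/p].$$
Let $w\in\Lambda$. The positive powers of $cw$ lie in $\Lambda$, and they span a finite dimensional $W[1/p]$-vector space. A submodule of finite rank of a free $W$-module is finitely generated. So $cw$ is integral over $W$. This shows that $\rho(\Lambda)\subseteq c^{-1}\mathcal{O}_F$, where $\mathcal{O}_F$ is the ring of integers of $F$.

\emph{Step 4: completion.} Since $O$ is a finite $E$-module, $Z\wedge_EO\simeq L_{K(n)}M$. The elements $u_1,\dots,u_{n-1}$ act nilpotently on $M$, so $L_{K(n)}M$ is the $p$-completion of $M$. By Step 1, its $\pi_0$ is the $p$-adic completion $\hat\Lambda$ of $\Lambda$. Hence
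$$\pi_0(Z\wedge_EO[1/p])=\hat\Lambda[1/p],$$
and this ring contains $\Lambda[1/p]$ as a dense subring. Smashing $\nu$ with the product of $Z$ gives $c\cdot\hat\Lambda\cdot\hat\Lambda\subseteq\hat\Lambda$, so the product of $\hat\Lambda[1/p]$ is continuous. By Step 3, $\rho$ extends to a continuous linear map $\hat\Lambda[1/p]\to F$. This extension is multiplicative by density. Its composite with $\pi_0Z\to\hat\Lambda[1/p]$ is the required homomorphism.
\end{pf}

\begin{thm}\label{t0}
The $K(n)$-local commutative $E$-algebra $Z$ is connected, and $\pi_1(Z)$ is a pro-$p$ group. There is a decomposition
$$L_{n-1}Z\simeq\Omega\times\Omega'$$
with both factors non-zero, in which $\Omega=Z[1/f]$ is rational. Moreover $\pi_0\Omega$ admits a $W$-algebra map to a finite extension $F$ of $W[1/p]$.
\end{thm}

\begin{pf}
The first sentence follows from Lemma \ref{lz} and Proposition \ref{pprop}.

In $\pi_0Z$ we have $f^2=p^Nf$, and $u_if=0$ for $1\leq i<n$. Consider the idempotent $f/p^N$ of $Z[1/p]$ and the idempotent $0$ of each $Z[1/u_i]$, $i\geq 1$. They agree on overlaps, because $f=0$ wherever some $u_i$ with $i\geq 1$ is invertible. By (\ref{idem}) and (\ref{cech}), they define an idempotent $\epsilon$ of $L_{n-1}Z$. Let $\Omega$ and $\Omega'$ be the factors on which $\epsilon=1$ and $\epsilon=0$.

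In the diagram (\ref{cech}), the factor $\epsilon=1$ of every term other than $Z[1/p]$ vanishes. So $\Omega\simeq Z[1/p][1/f]=Z[1/f]$, which is rational. The homomorphism of Proposition \ref{ppoint} sends $f$ to $p^N$, so it extends to $\pi_0\Omega$. In particular $\Omega\neq 0$. Finally, the map $L_{n-1}Z\to L_{n-1}E$ induced by $Z\to E$ sends $\epsilon$ to $0$, so $\Omega'\neq 0$.
\end{pf}

\begin{rmk}
\emph{Theorem \ref{t0} is compatible with Hahn's theorem \cite{ha}. The Lubin--Tate germ $Z\to E$ has points of every height, and all of those of height $<n$ land in $\Omega'$. What the theorem shows is that Hahn's statement does not hold separately for each branch through a point of height $n$.}
\end{rmk}

\section{Some counterexamples to purity}

We now give the two counterexamples. The first is even, noetherian and finite over $E$, and it concerns the conjecture as originally stated. The second applies to all the localizations $L_h$, $h<n$, at once.

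\subsection{The cochains on $B(\ZZ/p)^2$}

\begin{thm}\label{t1}
Let $G=(\ZZ/p)^2$ and $A=E^{BG}$. Then $A$ and $L_1A$ are connected. The group $\pi_1(A)$ is trivial, and every finite group generated by $p$ elements is a quotient of $\pi_1(L_1A)$.
\end{thm}

\begin{pf}
The ring $\pi_0A$ is local, so $A$ is connected. Let $B$ be a $\Gamma$-covering of $A$. By \cite[Thm. 5.4.3]{hl}, base change along $A\to E$ identifies $K(n)$-local $A$-modules with $K(n)$-local $E$-modules carrying a $G$-action. In particular $B\simeq(B\wedge_AE)^{hG}$. The covering $B\wedge_AE$ is split, so $G$ acts on it through a homomorphism $G\to\Gamma$. If $G_0$ is the kernel, then $B$ is a product of copies of the $A$-algebra $E^{BG_0}$.

Suppose that $G_0\neq G$. Then $E^0(BG)[1/p]\to E^0(BG_0)[1/p]$ is a map of finite \'etale $E_0[1/p]$-algebras whose target has smaller rank. Its kernel contains a non-zero idempotent, so $B\wedge_A-$ is not conservative. Hence $G_0=G$, and $B$ is split. This shows that $\pi_1(A)$ is trivial.

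We turn to $L_1A$. Let $V$ be the character group of $G$, so that $\Spec\pi_0A$ is the scheme of homomorphisms $\varphi:V\to\GG[p]$. Let $U$ be its open subscheme $D(p)\cup D(u_1)$, lying over the heights $0$ and $1$.

For a subgroup $V'\subseteq V$, let $\mathcal{L}_{V'}$ be the closed subscheme of level structures on $V/V'$. It is defined by the conditions $\varphi(V')=0$ and $\sum_{v\in V/V'}[\varphi(v)]\leq\GG[p]$, the latter as divisors. It is the spectrum of a regular local ring, finite and flat over $E_0$ \cite[\S 7]{st1}. So $\mathcal{L}_{V'}\cap U$ is irreducible. Over a point of height $h$, the divisor $\GG[p]$ consists of $p^{n-h}$ geometric points, each of multiplicity $p^h$. Therefore a geometric point $\varphi$ of height $h$ lies in $\mathcal{L}_{V'}$ if and only if
$$V'\subseteq\ker\varphi\qquad\text{and}\qquad[\ker\varphi:V']\leq p^h.$$

Put $Y_1=\mathcal{L}_0\cap U$ and $Y_2=\bigcup_{V'\neq 0}\mathcal{L}_{V'}\cap U$. These are closed subsets, and $Y_2$ is the locus where $\varphi$ is not injective, so they cover $U$. The set $Y_1$ is connected. So is $Y_2$, because each $\mathcal{L}_{V'}$ with $V'\neq 0$ contains the points $\varphi=0$ of height $1$. The intersection $Y_1\cap Y_2$ consists of the points of height $1$ whose kernel has order exactly $p$. Thus
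$$Y_1\cap Y_2=S_0\sqcup\dots\sqcup S_p,\qquad S_i=\mathcal{L}_0\cap\mathcal{L}_{V_i}\cap U,$$
where $V_0,\dots,V_p$ are the subgroups of order $p$. Each $S_i$ is closed, and it is non-empty because $n\geq 2$. In particular $U$ is connected, and so is $L_1A$, by (\ref{idem}) and (\ref{cech}).

Let $\Gamma$ be generated by $\gamma_1,\dots,\gamma_p$, and put $\gamma_0=1$. Cover $U$ by the open sets $U_i=U\setminus\bigcup_{j\neq i}S_j$. For $i\neq j$, the intersection $U_i\cap U_j$ is the disjoint union of the open sets $U\setminus Y_1$ and $U\setminus Y_2$. Consider the cocycle equal to $1$ on the first and to $\gamma_i^{-1}\gamma_j$ on the second. It defines an \'etale $\Gamma$-torsor $\tilde U\to U$. This torsor is trivial over $Y_1$ and over $Y_2$, and the two trivializations differ by $\gamma_i$ along $S_i$. Since $Y_1$ and $Y_2$ are connected, an open and closed subset of $\tilde U$ corresponds to a subset of $\Gamma$ stable under all the $\gamma_i$. Hence $\tilde U$ is connected.

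The restrictions of $\tilde U$ to $D(p)$, $D(u_1)$ and $D(pu_1)$ lift to compatible coverings of $A[1/p]$, $A[1/u_1]$ and $A[1/pu_1]$. By (\ref{cech}) and Lemma \ref{lpatch}, these patch to a $\Gamma$-covering of $L_1A$. It is connected by (\ref{idem}).
\end{pf}

\subsection{The failure of purity at all heights}

\begin{thm}\label{t2}
For every prime $p$ and every $n\geq 2$, there is an $L_n$-local commutative $S$-algebra $A$ with the following properties.
\begin{enumerate}
\item[\emph{(1)}] The algebras $A$ and $L_hA$, $0\leq h<n$, are connected.
\item[\emph{(2)}] For each $0\leq h<n$, the map $\pi_1(L_hA)\to\pi_1(A)$ is not surjective.
\item[\emph{(3)}] For each $0\leq h<n$, the map $\pi_1(L_hA)\to\pi_1(A)$ is not injective.
\end{enumerate}
\end{thm}

\begin{pf}
Let $Z$, $\Omega$, $\Omega'$ and $F$ be as in Theorem \ref{t0}. Put
$$C=(L_{n-1}E)[t^{\pm1}]=L_{n-1}E\wedge\Sigma^\infty_+\ZZ.$$
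We define a map of commutative $L_{n-1}E$-algebras $C\to\Omega\times\Omega'=L_{n-1}Z$ as follows. On $\Omega'$ we use the augmentation $t\mapsto 1$. On $\Omega$ we send $t$ to $p$. This is possible because $\Omega$ is rational, so that any unit of $\pi_0\Omega$ is the image of $t$ under a map $\QQ[t^{\pm1}]\to\Omega$. Now set
$$A=Z\times_{L_{n-1}Z}C.$$
This is an $L_n$-local commutative $E$-algebra. Since $L_{n-1}$ is exact and smashing, we have $L_{n-1}A\simeq C$ and $Z\wedge_AC\simeq L_{n-1}Z$. So Lemma \ref{lpatch} applies with $A_1=Z$ and $A_2=C$.

\emph{Proof of (1).} For $h<n$ we have $L_hA\simeq(L_hE)[t^{\pm1}]$. By (\ref{idem}) and (\ref{cech}), its idempotents are those of a non-empty open subscheme of the integral scheme $\Spec E_0[t^{\pm1}]$. So it is connected. As $Z$ and $C$ are connected and $L_{n-1}Z\neq 0$, formula (\ref{idem}) shows that $A$ is connected.

\emph{Proof of (2).} Let $m\geq 2$. Patch the split $\ZZ/m$-coverings of $Z$ and of $C$, using the identity over $\Omega'$ and translation by $1$ over $\Omega$. We get a $\ZZ/m$-covering $B$ of $A$. By (\ref{idem}), an idempotent of $B$ is given by two subsets $I,I'$ of $\ZZ/m$, one for $Z$ and one for $C$. Since $\Omega'$ and $\Omega$ are both non-zero, these must satisfy $I=I'$ and $I+1=I'$. So $B$ is connected, and its monodromy $\pi_1(A)\to\ZZ/m$ is surjective. On the other hand $B$ splits over $C$, and therefore over $L_hA$. The image of $\pi_1(L_hA)$ thus lies in the kernel of this monodromy.

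\emph{Proof of (3).} Choose a prime $\ell\neq p$ which does not divide the ramification index of $F$ over $W[1/p]$. Since $W$ contains $1/\ell$ and the $\ell$-th roots of unity, adjoining an $\ell$-th root of $t$ defines a $\ZZ/\ell$-covering of $L_hA$. Let $\chi:\Pi(L_hA)\to B\ZZ/\ell$ be the map classifying it.

As $\Omega$ is rational, the map $A\to\Omega$ factors through $L_hA$. The resulting covering of $\Omega$ is not split. Indeed, a splitting would give an $\ell$-th root of $p$ in $\pi_0\Omega$, and hence in $F$, which our choice of $\ell$ forbids. So the profinite groupoid $\Pi(\Omega)$ has a point on whose automorphism group $\chi$ is non-trivial. Choose $\sigma$ in a Sylow pro-$\ell$ subgroup of this group with $\chi(\sigma)\neq 0$.

The image of $\sigma$ in $\pi_1(L_hA)$ is non-trivial, as $\chi$ detects it. The map $A\to\Omega$ also factors through $Z$. Since $\pi_1(Z)$ is a pro-$p$ group, the image of $\sigma$ in it is trivial. Hence the image of $\sigma$ in $\pi_1(A)$ is trivial.
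\end{pf}

\begin{rmk}
\emph{One fragment of the conjecture is true, and has been known since the proof of May's nilpotence conjecture \cite{mnn}. An $L_n$-local commutative $S$-algebra with zero rationalization is zero, so $\Idem(A)\to\Idem(L_hA)$ is injective for all $h\geq 0$. Theorem \ref{t0} shows that this map need not be surjective, even for $h=n-1$. Theorem \ref{t2} shows that the corresponding statements for Galois groups fail even when all the algebras involved are connected.}
\end{rmk}

Theorem \ref{t2} leaves room only for purity statements with some hypothesis on the algebra. Theorem \ref{t1} shows that, for $L_1$, it is not enough to assume that the algebra is a finite flat complete intersection over $E$. The theorem of Grothendieck quoted in the introduction suggests that this hypothesis could suffice for $L_2$.

\begin{Q}\label{q1}
Let $A$ be a commutative $E$-algebra which is even and finite free as an $E$-module, and such that $\pi_0A$ is a local complete intersection. Is $\Pi(L_2A)\to\Pi(A)$ an equivalence?
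\end{Q}

For coverings that come from \'etale torsors on the spectrum of $\pi_0A$ and on its open part of height $\leq 2$, the answer is given by \cite[X.3.4]{sga2}. We have not studied the other coverings.

\end{document}
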